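\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cs}{\ensuremath{\mathrm{C}^*}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Rn}{\mathcal{R}}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\title[Eventual conjugacy and Smale space $\mathrm{C}^*$-algebras]{Eventual conjugacy and classification of $\mathrm{C}^*$-dynamical systems associated to Smale spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

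\begin{document}

\begin{abstract}
We show that the canonical automorphisms of the homoclinic \Cs-algebras of two mixing Smale spaces have conjugate $N$-th powers, for every large $N$, whenever the unstable algebras have equivariantly isomorphic ordered total $K$-theory. A converse holds modulo torsion, so that in the torsion-free case $K$-theory is a complete invariant for eventual conjugacy. The conjugacy is a wave operator built from the fixed point of a contraction on a space of isomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Simple separable unital \Cs-algebras which have finite nuclear dimension and satisfy the universal coefficient theorem (UCT) are now known to be determined by their Elliott invariants \cite{EGLN, TWW}. Many algebras from topological dynamics belong to this class, and they often come with an automorphism which carries more of the dynamics than the algebra does. One would like to classify the algebra together with this automorphism. Theorems of that kind, such as \cite{Kis1, EvKis}, usually classify up to cocycle conjugacy, which allows the automorphism to be perturbed by an inner one. Such a perturbation can change the entropy and the invariant states, and can destroy asymptotic abelianness. Conjugacy preserves all of these, but it is seldom within the reach of $K$-theory.

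This paper concerns Smale spaces, Ruelle's topological model for the basic sets of Axiom A diffeomorphisms \cite{Rue1}. Shifts of finite type, hyperbolic toral automorphisms, substitution tiling spaces and the natural extensions of hyperbolic rational maps are all examples. A mixing Smale space $(X,\varphi)$ gives rise to three simple \Cs-algebras, the homoclinic algebra $H$, the stable algebra $S$ and the unstable algebra $U$ \cite{Rue2, Put, PutSpi}. On each of them $\varphi$ induces an automorphism $\alpha$. The pair $(H,\alpha)$ is an asymptotically abelian extension of $(C(X),\varphi)$; for the full $n$-shift it is the translation of the quantum spin chain $M_n^{\otimes\Z}$.

Deeley and Strung proved that the three algebras have finite nuclear dimension and deduced that $H$ is classified by its Elliott invariant \cite{DS}. Deeley, Goffeng and Yashinski brought $S$ and $U$ within the classification by showing that they contain projections \cite{DGY}. These results do not involve $\alpha$, and the cocycle conjugacy class of $\alpha$ on $H$ still misses a great deal: the full $2$-shift and the full $4$-shift give cocycle conjugate automorphisms of the CAR algebra \cite{Kis1, Kis2}. On $S$ and $U$ the automorphism scales the trace. For shifts of finite type its cocycle conjugacy class there is determined by its action on ordered $K$-theory \cite{BraKis}.

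The model for a classification up to conjugacy comes from symbolic dynamics. Two systems are called eventually conjugate if their $N$-th powers are conjugate for all large $N$. By theorems of Williams, Krieger, and Kim and Roush \cite{Wil, Kri, KR1}, two mixing shifts of finite type are eventually conjugate exactly when they have isomorphic dimension modules $(K_0(U),K_0(U)_+,\alpha_*)$. For Smale spaces of positive dimension the corresponding topological statement fails, as we recall in Section~\ref{remarks}.

We show that it becomes true for the homoclinic \Cs-dynamical systems. If two mixing Smale spaces have unstable algebras with equivariantly isomorphic ordered total $K$-theory, then the automorphisms of their homoclinic algebras are eventually conjugate. No cocycle appears, and nothing is assumed about the topology of the spaces. Conversely, eventual conjugacy determines the ordered $K$-theory of $U$ modulo torsion, together with its automorphism. So when the $K$-theory is torsion-free the dimension module is a complete invariant (Theorem~\ref{main}). For instance, the system obtained from a hyperbolic quadratic polynomial with connected Julia set depends, up to eventual conjugacy, only on the period of the attracting cycle. We do not settle whether one can take $N=1$, or whether the torsion is an invariant.

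The classification of \Cs-algebras gives an isomorphism between the unstable algebras which commutes with the automorphisms up to approximately inner ones. We improve it by iterating a renormalisation map. Hyperbolicity makes one version of this map contract the distance between two isomorphisms, and another contract the distance between their inverses. A suitable composite contracts both, and its fixed point respects locality well enough for a wave operator to exist. The last step follows the idea of Robinson's M{\o}ller morphisms \cite{Rob}. Locality is measured with an isometry that cuts an orbit into its past and its future; its range projection is the one used by Kaminker, Putnam and Whittaker in their duality theorem \cite[Section 5]{KPW}. The converse uses a product on $K$-theory which comes from asymptotic abelianness, as in \cite{Put, KilPut}.

Section~\ref{prelim} recalls Smale spaces, their algebras and the classification results that we use. In Section~\ref{cutting} we introduce the cutting isometry and the smooth operators which it defines. The conjugacies are constructed in Section~\ref{renorm}. Section~\ref{class} contains the converse and the classification theorem, and Section~\ref{remarks} gives examples.

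\section{Preliminaries} \label{prelim}

Tensor products of \Cs-algebras are minimal, and $\Kc(K)$ denotes the compact operators on a Hilbert space $K$.

\begin{defn}
Automorphisms $\alpha$ of $A$ and $\beta$ of $B$ are conjugate if $\Theta\alpha=\beta\Theta$ for some $^*$-isomorphism $\Theta:A\to B$. They are eventually conjugate if $\alpha^N$ and $\beta^N$ are conjugate for all sufficiently large $N$.
\end{defn}

\subsection*{Smale spaces}

\begin{defn} \cite[Section 7.1]{Rue1}
A Smale space is a homeomorphism $\varphi$ of a compact metric space $(X,d)$ for which there are constants $\epsilon_X>0$ and $0<\lambda_X<1$, and a continuous map $(x,y)\mapsto[x,y]\in X$ defined when $d(x,y)\le\epsilon_X$, with the following properties.
\begin{enumerate}
\item The identities $[x,x]=x$, $[x,[y,z]]=[x,z]$, $[[x,y],z]=[x,z]$ and $\varphi[x,y]=[\varphi x,\varphi y]$ hold wherever they make sense.
\item If $[x,y]=y$ then $d(\varphi x,\varphi y)\le\lambda_Xd(x,y)$.
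\item If $[x,y]=x$ then $d(\varphi^{-1}x,\varphi^{-1}y)\le\lambda_Xd(x,y)$.
\end{enumerate}
\end{defn}

In case (2) we say that $x$ and $y$ lie on one local stable set, and in case (3) on one local unstable set. Thus $[x,y]$ shares its future with $x$ and its past with $y$. We write $x\sim_sy$ if $d(\varphi^nx,\varphi^ny)\to0$ as $n\to+\infty$, and $x\sim_uy$ if this holds as $n\to-\infty$. Points satisfying both are called homoclinic. A Smale space is expansive: there is a positive number, called an expansive constant, such that any two distinct orbits are further apart than that number at some time.

All Smale spaces in this paper are infinite and topologically mixing.

\subsection*{The \Cs-algebras of a Smale space}

Fix a finite nonempty $\varphi$-invariant set $P$. Let $X^s(P)$ and $X^u(P)$ be the unions of the stable and of the unstable classes of its points, with their leaf topologies, and put $X^h(P)=X^s(P)\cap X^u(P)$. This is a countable dense subset of $X$. We use three \'etale equivalence relations: $G_U$ is $\sim_u$ on $X^s(P)$, $G_S$ is $\sim_s$ on $X^u(P)$, and $G_H$ is the homoclinic relation on $X$ \cite{Put, PutSpi}.

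The topology of $G_U$ has a base consisting of the graphs of the maps
\begin{equation} \label{basic}
\gamma(x)=\varphi^{k}[\varphi^{-k}v,\varphi^{-k}x],
\end{equation}
defined on small local stable sets on which $d(\varphi^{-k}\gamma x,\varphi^{-k}x)\le\epsilon_X/2$. Reversing time gives $G_S$. A base for $G_H$ is given by the maps which, in bracket coordinates, are the product of one map of each kind. Such a map has the form \eqref{basic} on each local stable set, with a fixed $k$. We call all these maps \emph{basic}.

The groupoid \Cs-algebras are denoted by $U$, $S$ and $H$. They act faithfully on $\Hs=\ell^2(X^h(P))$ by $a\delta_y=\sum_xa(x,y)\delta_x$. We have $HU\subset U$, $HS\subset S$ and $SU\subset\Kc(\Hs)$; see \cite{Put} and \cite[Sections 3 and 6]{KPW}. Let $u\delta_x=\delta_{\varphi x}$ and $\alpha=\Ad u$. This automorphism preserves all three algebras. Replacing $\varphi$ by $\varphi^{-1}$ exchanges $S$ and $U$, while replacing it by a positive power leaves the algebras unchanged. When a second Smale space $(Y,\psi)$ is present we add subscripts $X$ and $Y$, and write $\beta$ for the automorphism induced by $\psi$.

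\begin{theorem} \label{facts} \cite{Put, PutSpi, Tu, DS, DY, DGY}
The algebras $H$, $S$ and $U$ are simple and separable, have finite nuclear dimension and real rank zero, and satisfy the UCT. The algebra $H$ is unital with a unique tracial state. The algebras $S$ and $U$ are stable, and each has a unique densely defined lower semicontinuous trace up to scaling. These traces are denoted $\tau_S$ and $\tau_U$, and $\tau_U\circ\alpha=e^{-\htop(\varphi)}\tau_U$.
\end{theorem}

\subsection*{The invariant}

The total $K$-theory $\underline K(A)$ consists of $K_*(A)$ and the groups $K_*(A;\Z/k)$, together with the Bockstein operations \cite{DadLor}.

\begin{defn}
The dimension module of $(X,\varphi)$ is $(K_*(U),K_0(U)_+,\alpha_*)$. The total dimension module is obtained by replacing $K_*(U)$ with $\underline K(U)$, and the reduced dimension module by dividing $K_*(U)$ by its torsion subgroup. Isomorphisms are required to preserve the grading, the positive cone, the automorphism and, in the total case, the Bockstein operations.
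\end{defn}

If $K_*(U)$ is torsion-free then $K_*(U;\Z/k)=K_*(U)\otimes\Z/k$ naturally, and the three versions carry the same information.

Let $e\in U$ be a nonzero projection. The corner $eUe$ is quasidiagonal \cite{TWW}, so it has finite decomposition rank \cite{MatSat}, and so it is tracially AF \cite{Win}. In particular $K_0(U)_+$ consists of zero and the classes of positive trace. Since $U\cong eUe\otimes\Kc$, the classification of tracially AF algebras and of their homomorphisms gives the following.

\begin{theorem} \label{TAF} \cite{Lin, Dad, DadLor}
Every isomorphism $\underline K(U_X)\to\underline K(U_Y)$ which takes $K_0(U_X)_+$ onto $K_0(U_Y)_+$ is induced by a $^*$-isomorphism $U_X\to U_Y$. Two $^*$-isomorphisms $U_X\to U_Y$ which agree on total $K$-theory are approximately unitarily equivalent, by unitaries in the multiplier algebra.
\end{theorem}

\section{Cutting orbits and smooth operators} \label{cutting}

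Choose $0<\epsilon_0\le\epsilon_X/8$ such that $4\epsilon_0$ is an expansive constant. Choose $\epsilon>0$ such that $[x,y]$ is defined and within $\epsilon_0$ of both $x$ and $y$ whenever $d(x,y)\le2\epsilon$. Take distinct points $g_1,\dots,g_I\in X^h(P)$ and Lipschitz functions $f_i\ge0$, supported in the balls $B(g_i,\epsilon)$, with $\sum_if_i^2=1$.

For $k\in\Z$ and $\varphi^kx\in B(g_i,2\epsilon)$ put
\[ x^-_{k,i}=\varphi^{-k}[g_i,\varphi^kx],\qquad x^+_{k,i}=\varphi^{-k}[\varphi^kx,g_i]. \]
The first point follows $x$ until time $k$, and the second follows $x$ from time $k$ on. Taking brackets recovers $g_i$ and $x$ from this pair. Hence
\[ V_k\delta_x=\sum_if_i(\varphi^kx)\,\delta_{x^-_{k,i}}\otimes\delta_{x^+_{k,i}} \]
defines an isometry $V_k:\Hs\to\Hs\otimes\Hs$. We write $V=V_0$, so that $V_k=(u^{-k}\otimes u^{-k})Vu^k$.

\begin{notation}
The letters $K,K'$ denote auxiliary separable Hilbert spaces with fixed orthonormal bases. A bounded operator $\Hs\otimes K\to\Hs\otimes K'$ is regarded as a matrix with entries in $\mathcal B(\Hs)$, and as a column if $K=\mathbb C$. For $V$, the second copy of $\Hs$ is the auxiliary space. Operators on $\Hs$ act diagonally on matrices, and homomorphisms are applied entrywise. An operator $1\otimes\xi$ acting only on the auxiliary spaces is called a scalar matrix. We suppress further tensor factors on which an operator acts as the identity.
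\end{notation}

The first part of the next lemma is a concrete form of Putnam's Morita equivalence between $H$ and $U\otimes S$ \cite[Theorem 3.1]{Put}.

\begin{lemma} \label{morita}
We have $V_kHV_l^*\subset U\otimes S$ for all $k,l$, and $V^*(U\otimes S)V\subset H$. The column $V$ has entries in $U$, and for $y\in U$ the column $Vy$ is a norm limit of finite columns.
\end{lemma}

\begin{proof}
The map $(i,x)\mapsto(x^-_{k,i},x^+_{k,i})$ is a homeomorphism from the disjoint union of the sets $\varphi^{-k}B(g_i,2\epsilon)$ onto an open subset $O_k$ of the unit space of $G_U\times G_S$. A point of $O_k$ is equivalent to a point of $O_l$ exactly when the underlying points $x,x'$ are homoclinic. The topologies correspond, by the description of the basic maps. So for $h\in C_c(G_H)$ the kernel $f_i(\varphi^kx)h(x,x')f_j(\varphi^lx')$ of $V_khV_l^*$ lies in $C_c(G_U\times G_S)$. In the same way $V^*zV\in C_c(G_H)$ for $z\in C_c(G_U\times G_S)$.

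The entry of $V$ indexed by $w$ sends $\delta_x$ to the sum of the vectors $f_i(x)\delta_{[g_i,x]}$ over those $i$ with $[x,g_i]=w$. This condition confines $x$ to a local stable set of $w$, on which $x\mapsto[g_i,x]$ is basic. So the entry lies in $C_c(G_U)$. A compact subset of $X^s(P)$ meets the supports of only finitely many entries. Hence $Vy$ is a finite column for $y\in C_c(G_U)$.
\end{proof}

Fix $\lambda<1$ which is at least the contraction constant of each Smale space under consideration, and put $\rho=\sqrt\lambda$.

\begin{defn}
For a matrix $a$ and $m\ge0$, let $t_m(a)$ be the larger of
\[ \|(V_{-m}\otimes1)a-(1\otimes a)(V_{-m}\otimes1)\| \]
and the same expression for $a^*$. We call $a$ smooth if $t_m(a)=O(\lambda^m)$. For $h\in\mathcal B(\Hs)$, let $s_m(h)$ be the larger of $\|V_mh-(h\otimes1)V_m\|$ and the same expression for $h^*$.
\end{defn}

Thus $t_m$ measures how much an operator involves the times before $-m$, and $s_m$ how much it involves the times after $m$. The seminorm $t_m$ vanishes on scalar matrices and satisfies
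\[ t_m(a)\le2\|a\|,\quad t_m(ab)\le t_m(a)\|b\|+\|a\|t_m(b),\quad t_m(\alpha^{-n}(a))=t_{m+n}(a). \]
For invertible $a$ we also have $t_m(a^{-1})\le\|a^{-1}\|^2t_m(a)$. Smoothness is therefore preserved by sums, products, adjoints, $\alpha^{\pm1}$ and holomorphic functional calculus. The same holds for the condition $s_m=O(\lambda^m)$.

\begin{lemma} \label{dense}
The column $V$ is smooth, and the smooth elements are dense in $U$ and in $H$. The elements with $s_m=O(\lambda^m)$ are dense in $S$ and in $H$.
\end{lemma}

\begin{proof}
Let $a\delta_x=c(x)\delta_{\gamma x}$, where $\gamma$ is a basic map for $G_U$ or $G_H$ and $c$ is Lipschitz with compact support in the domain of $\gamma$. Such operators span dense subspaces of $U$ and $H$. Fix a compact neighbourhood of the support of $c$ in the domain of $\gamma$, and let $m$ be large. Both $V_{-m}a$ and $(1\otimes a)V_{-m}$ annihilate $\delta_x$ unless $x$ lies in this neighbourhood.

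For such $x$, the points $\varphi^{-m}x$ and $\varphi^{-m}\gamma x$ lie on one local unstable set, at distance $O(\lambda^m)$. Consider an index $i$ for which $f_i$ is nonzero at one of them, and omit the subscript $-m$. The points $x$ and $x_i^+$ lie on one local stable set, at distance $O(\lambda^m)$. The bracket identities give
\[ (\gamma x)_i^-=x_i^-,\qquad(\gamma x)_i^+=\gamma(x_i^+). \]
For the second identity, note that with $k$ as in \eqref{basic}, both sides lie at time $-k$ on the local stable set of $\gamma x$ and on the local unstable set of $x_i^+$. Hence $V_{-m}a-(1\otimes a)V_{-m}$ sends $\delta_x$ to
\[ \sum_i\big(c(x)f_i(\varphi^{-m}\gamma x)-c(x_i^+)f_i(\varphi^{-m}x)\big)\,\delta_{x_i^-}\otimes\delta_{\gamma(x_i^+)}. \]
The coefficients are $O(\lambda^m)$, and each of the $I$ summands takes distinct basis vectors to multiples of distinct basis vectors. So the norm is $O(\lambda^m)$. The corresponding operator for $a^*$ sends $\delta_{\gamma x}$ to
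\[ \sum_i\big(\overline{c(x)}f_i(\varphi^{-m}x)-\overline{c(x_i^+)}f_i(\varphi^{-m}\gamma x)\big)\,\delta_{x_i^-}\otimes\delta_{x_i^+}, \]
and it obeys the same bound. Thus $a$ is smooth.

The column $V$ is the sum of the $I$ operators $\delta_x\mapsto f_j(x)\delta_{[g_j,x]}\otimes\delta_{[x,g_j]}$. On each local stable set the map $x\mapsto[g_j,x]$ has the form \eqref{basic} with $k=0$, and $[x,g_j]$ is constant. The same computation therefore applies, with the factor $\delta_{[x,g_j]}$ carried along unchanged. The last assertion follows by reversing time.
\end{proof}

In particular $t_m\to0$ pointwise on $U$ and $H$, and $s_m\to0$ pointwise on $S$ and $H$.

\begin{lemma} \label{commute}
For $h\in\mathcal B(\Hs)$, a matrix $a$ and $0\le l\le m$,
\[ \|\alpha^m(h)a-a\alpha^m(h)\|\le2\|a\|s_{m-l}(h)+2\|h\|t_l(a). \]
In particular, the left side is $O(\rho^m)$ if $a$ is smooth and $s_m(h)=O(\lambda^m)$.
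\end{lemma}

\begin{proof}
The isometry $V_{-l}$ intertwines $\alpha^m(h)$ with $\alpha^m(h)\otimes1$ up to $s_{m-l}(h)$, and $a$ with $1\otimes a$ up to $t_l(a)$. The two resulting operators commute. For the last assertion take $l=\lfloor m/2\rfloor$.
\end{proof}

\section{Renormalisation of isomorphisms and conjugacy of the homoclinic systems} \label{renorm}

Throughout this section $(X,\varphi)$ and $(Y,\psi)$ are Smale spaces, and $\theta_0:U_X\to U_Y$ is a $^*$-isomorphism such that $\theta_0\alpha$ and $\beta\theta_0$ are approximately unitarily equivalent. The same then holds for $\theta_0\alpha^{-n}$ and $\beta^{-n}\theta_0$, for every $n$. The hypothesis is symmetric in $X$ and $Y$, and it is unaffected by inner perturbations of $\theta_0$.

\begin{notation}
The algebra $U$ has an approximate unit of projections, and $VV^*\in U\otimes S$. So some projection $e\in U_X$ satisfies $\|(1-e)V_X\|<1/4$ and $\|(1-\theta_0(e))V_Y\|<1/4$. Every projection in $U$ is a limit of smooth projections. After an inner perturbation of $\theta_0$ we may therefore fix smooth projections $e_X$ and $e_Y=\theta_0(e_X)$ such that $\|(1-e)V\|\le1/2$ in both systems. In each system put
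\[ D=eUe,\qquad W=eV(V^*eV)^{-1/2},\qquad q=WW^*,\qquad E(y)=W^*yW\quad(y\in D). \]
By Lemmas~\ref{morita} and~\ref{dense}, $W$ is a smooth isometric column with entries in $eU$, the projection $q$ lies in $D\otimes S$, and $E:D\to H$ is unital and completely positive. For every square matrix $x$ we have $\|[V^*eV,x]\|\le2t_0(x)$. It follows that, for a constant $C$,
\begin{equation} \label{Wshift}
\|xW^*-W^*(1\otimes x)\|\le Ct_0(x).
\end{equation}

For $M\ge0$ and a matrix $x$, put
\[ \|x\|_M=\max\Big\{\|x\|,\ \sup_{m\ge0}\rho^{-m}t_{M+m}(x)\Big\}. \]
This is finite when $x$ is smooth. For $^*$-isomorphisms $\theta,\theta':D_X\to D_Y$ let
\[ d_M(\theta,\theta')=\sup\{\|\theta(x)-\theta'(x)\|:x\in D_X\otimes\Kc(K),\ \|x\|_M\le1\}, \]
where $K$ is arbitrary. We use the same notation for isomorphisms $D_Y\to D_X$. Each $d_M$ is a metric which is dominated by the completely bounded norm. Since $\frac12\rho^M\|x\|_0\le\|x\|_M\le\|x\|_0$, we have
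\begin{equation} \label{equiv}
d_0\le d_M\le2\rho^{-M}d_0.
\end{equation}
\end{notation}

\begin{defn}
An $n$-frame is a smooth column $a:\Hs\to\Hs\otimes K$ with entries in $eU$ such that $a^*a=\alpha^{-n}(e)$ and $p=aa^*\in D\otimes\Kc(K)$. It defines a $^*$-isomorphism
\[ A:D\to p(D\otimes\Kc(K))p,\qquad A(x)=a\,\alpha^{-n}(x)\,a^*. \]
The standard $n$-frame is $a=W\alpha^{-n}(e)$, with $K=\Hs$.
\end{defn}

The inverse of $A$ is $z\mapsto\alpha^n(a^*za)$, and the standard frame is a frame by Lemma~\ref{morita}. The next lemma says that a long standard frame turns every element of $D$, up to a small error, into $p$ times a scalar matrix.

\begin{lemma} \label{standard}
There is a constant $C$, independent of $n$, such that the standard $n$-frame satisfies $\|p\|_0\le C$ and $\|p-q(1\otimes\alpha^{-n}(e))\|\le C\rho^n$. Moreover, for $x\in D\otimes\Kc(K')$ with $\|x\|_0\le1$,
\[ A(x)=p\xi+r(x),\qquad\text{where}\quad\xi=1\otimes\alpha^{-n}(x)\quad\text{and}\quad\|r(x)\|_0\le C\rho^{n/2}. \]
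\end{lemma}

\begin{proof}
Write $x_n=\alpha^{-n}(x)$ and $e_n=\alpha^{-n}(e)$, so that $A(x)=Wx_nW^*$ and $p=We_nW^*$. The Leibniz inequality gives $t_m(p)\le C\lambda^m$ and $t_m(A(x))\le\rho^{m+n}+C\lambda^m$. We have
\[ p-q(1\otimes e_n)=W\big(e_nW^*-W^*(1\otimes e_n)\big),\qquad r(x)=We_n\big(x_nW^*-W^*(1\otimes x_n)\big). \]
By \eqref{Wshift} both have norm at most $C\rho^n$. So $t_m(r(x))$ is bounded both by $C\rho^n$ and by $\rho^{m+n}+C\rho^{2m}$. Using the first bound for $m<n/2$ and the second for $m\ge n/2$ gives $t_m(r(x))\le C\rho^{m+n/2}$.
\end{proof}

\begin{notation} \label{renormdef}
A \emph{pair of length $n$} consists of an $n$-frame $a$ for $X$ and an $n$-frame $b$ for $Y$ with the same auxiliary space $K$. Their projections are written $p,p'$ and their isomorphisms $A,B$. A $^*$-isomorphism $\theta:D_X\to D_Y$ is \emph{admissible} for the pair if $\|\theta(p)-p'\|\le1/2$.

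For admissible $\theta$ let $Z=\theta(p)+p'-1$, a multiplier of $D_Y\otimes\Kc(K)$. Then $Z^2=1-(\theta(p)-p')^2\ge3/4$ and $Z\theta(p)=p'Z$. So $R=\sgn(Z)$ is a self-adjoint unitary with $R\theta(p)=p'R$. The \emph{renormalisation} of $\theta$ is the $^*$-isomorphism
\[ \Rn\theta=B^{-1}\circ\Ad R\circ\theta\circ A:D_X\to D_Y. \]
Since $\theta^{-1}(Z)=\theta^{-1}(p')+p-1$, the inverse $(\Rn\theta)^{-1}$ is the renormalisation of $\theta^{-1}$ for the pair $(b,a)$.

We can write $R$ as a Cauchy integral over the circles of radius $1/2$ about $\pm1$, where the resolvent of $Z$ has norm at most $3$. For two admissible isomorphisms, and any operator $\xi$, the resolvent identity then gives
\begin{gather}
\|R-R'\|\le9\|Z-Z'\|,\qquad\|[R,\xi]\|\le9\|[Z,\xi]\|, \label{res1}\\
\|[R-R',\xi]\|\le9\|[Z-Z',\xi]\|+54\|Z-Z'\|\,\|[Z',\xi]\|. \label{res2}
\end{gather}
\end{notation}

\begin{lemma} \label{lipschitz}
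Fix a pair. For all sufficiently large $M$, and all admissible $\theta,\theta'$,
\[ d_M(\Rn\theta,\Rn\theta')\le20\,d_M(\theta,\theta'). \]
\end{lemma}

\begin{proof}
Since $a$ is smooth, for large $M$ we have $t_{M+m}(a)\le\rho^m/2$ for all $m\ge0$. Then $\|p\|_M\le1$ and $\|A(x)\|_M\le2\|x\|_M$. If $\|x\|_M\le1$, then by \eqref{res1}
\[ \|R\theta(A(x))R-R'\theta'(A(x))R'\|\le18\|\theta(p)-\theta'(p)\|+\|(\theta-\theta')(A(x))\|, \]
which is at most $20\,d_M(\theta,\theta')$.
\end{proof}

\begin{lemma} \label{contraction}
There is a constant $C$ with the following property. Let $n\ge1$, let $F\subset D_X$ be a finite set of smooth elements, and let $a$ be the standard $n$-frame for $X$. Then there is a pair $(a,b)$ such that $\|p'-\theta_0(p)\|\le\rho^n$ and, for all admissible $\theta,\theta'$,
\begin{enumerate}
\item $\|(\Rn\theta)(x)-\theta_0(x)\|\le C\rho^{n/2}(1+\|x\|_0)$ for $x\in F$,
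\item $d_0(\Rn\theta,\Rn\theta')\le C\rho^{n/2}d_0(\theta,\theta')$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $e_X\in F$. Choose a unitary multiplier $v$ of $U_Y$ such that $v\beta^{-n}(\theta_0(x))v^*$ is close to $\theta_0(\alpha^{-n}(x))$ for $x\in F$. Approximate $\theta_0(a)v\beta^{-n}(e_Y)$ by a finite column $b_1$ with smooth entries in $e_YU_Y\beta^{-n}(e_Y)$. Then $b_1^*b_1$ is close to $\beta^{-n}(e_Y)$. Hence $b=b_1(b_1^*b_1)^{-1/2}$, with the inverse taken in that corner, is an $n$-frame. If the approximations are good enough, then
\begin{equation} \label{match}
\|B(\theta_0(x))-\theta_0(A(x))\|\le\rho^n\qquad(x\in F).
\end{equation}
For $x=e_X$ this reads $\|p'-\theta_0(p)\|\le\rho^n$.

Put $\delta=\rho^{n/2}$. In the rest of the proof the implied constants do not depend on $n$, $F$ or $b$. Let $\|x\|_0\le1$, and write $A(x)=p\xi+r(x)$ as in Lemma~\ref{standard}. Comparing this with $A(x^*)^*$ shows that $[p,\xi]=r(x^*)^*-r(x)$. So $\|[p,\xi]\|_0=O(\delta)$. As $\xi$ is a scalar matrix,
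\[ [Z,\xi]=\theta([p,\xi])+\theta_0([p,\xi])+[p'-\theta_0(p),\xi], \]
which has norm $O(\delta)$. By \eqref{res1}, so does $[R,\xi]$. Since $R\theta(p)=p'R$ and $R^2=1$,
\begin{equation} \label{expand}
B((\Rn\theta)(x))=p'\xi+p'[R,\xi]R+R\theta(r(x))R.
\end{equation}
This is within $O(\delta)$ of $\theta_0(A(x))=\theta_0(p)\xi+\theta_0(r(x))$. Together with \eqref{match}, that proves (1).

For (2) put $\Delta=d_0(\theta,\theta')$. We have $\|Z-Z'\|\le\|p\|_0\Delta=O(\Delta)$, and so $\|R-R'\|=O(\Delta)$. The operators $[Z-Z',\xi]=(\theta-\theta')([p,\xi])$ and $(\theta-\theta')(r(x))$ both have norm $O(\delta\Delta)$. By \eqref{res2}, so does $[R-R',\xi]$. The first term of \eqref{expand} does not depend on $\theta$. By these estimates each of the other two changes by $O(\delta\Delta)$ when $\theta$ is replaced by $\theta'$.
\end{proof}

We say that the pairs in Lemma~\ref{contraction} have type $X$. Exchanging $X$ and $Y$ gives pairs of type $Y$, which contract the distance between inverses. The number $M$ in Lemma~\ref{lipschitz} depends on the pair in an uncontrolled way, but the constant $20$ does not. This is what allows us to combine the two types.

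\begin{prop} \label{orbit}
For every sufficiently large $N$ there are periodic sequences of pairs $(a_j,b_j)$ and of $^*$-isomorphisms $\theta_j:D_X\to D_Y$, indexed by $j\ge1$, with the following properties. Here $\Rn_j$ denotes renormalisation by the $j$-th pair.
\begin{enumerate}
\item The two sequences have a common period over which the lengths of the pairs add up to $N$.
\item $\|\theta_j(p_j)-p_j'\|\le1/4$ and $\theta_{j+1}=\Rn_j\theta_j$.
\item Suppose that $\tilde\theta_j$ is admissible for the $j$-th pair for all large $j$, and that the numbers $\|\Rn_j\tilde\theta_j-\tilde\theta_{j+1}\|_{\mathrm{cb}}$ are summable. Then $d_0(\tilde\theta_j,\theta_j)$ and $d_0(\tilde\theta_j^{-1},\theta_j^{-1})$ are summable.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal V$ be the set of $^*$-isomorphisms $\theta:D_X\to D_Y$ such that
\[ \|\theta(q_X)-\theta_0(q_X)\|\le1/8\quad\text{and}\quad\|\theta^{-1}(q_Y)-\theta_0^{-1}(q_Y)\|\le1/8. \]
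It contains the restriction of $\theta_0$. It is complete for the metric $\mathbf d(\theta,\theta')=d_0(\theta,\theta')+d_0(\theta^{-1},\theta'^{-1})$, because along a Cauchy sequence both the maps and their inverses converge pointwise.

The second norm above equals $\|\theta(z)-\theta_0(z)\|$ for $z=\theta_0^{-1}(q_Y)\in D_X\otimes S_Y$. Approximate $q_X$ and $z$ by finite sums of elementary tensors. This gives $\eta>0$ and a finite set $F_X\subset D_X$ of smooth elements such that every $\theta$ within $\eta$ of $\theta_0$ on $F_X$ lies in $\mathcal V$. Decreasing $\eta$, we find a similar set $F_Y$ for the inverses.

Apply Lemma~\ref{contraction} with $F_X$ and with $F_Y$, and with lengths $n$ and $n+1$. This gives four pairs. Fix $n$ so large that the following hold for each of them. Every $\theta\in\mathcal V$ satisfies $\|\theta(p)-p'\|\le1/4$, which is possible by Lemma~\ref{standard}. The bound in Lemma~\ref{contraction}(1) is at most $\eta$, so that $\Rn(\mathcal V)\subset\mathcal V$. The contraction constant in Lemma~\ref{contraction}(2) is at most $1/40$. Next fix $M$ so that Lemma~\ref{lipschitz} holds for the four pairs in both directions.

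Compose $k$ renormalisations of type $X$ followed by $k$ of type $Y$. By \eqref{equiv}, the composite multiplies the $d_0$-distance between two isomorphisms by at most
\[ 2\rho^{-M}\cdot20^k\cdot40^{-k}, \]
and the same bound holds for their inverses. For all large $k$ this is at most $1/2$, so the composite has a fixed point $\theta_1\in\mathcal V$. Its total length can be any integer in $[2kn,2kn+2k]$, and these intervals contain all large integers. Repeating the $2k$ pairs periodically gives (1) and (2).

For (3), put $\eta_j=\|\Rn_j\tilde\theta_j-\tilde\theta_{j+1}\|_{\mathrm{cb}}$. The inverses of these two isomorphisms are also at completely bounded distance $\eta_j$. So for large $j$, each one-step estimate used above holds for $\tilde\theta_j$ and $\theta_j$ with an additional error $\eta_j$. Let $\mathbf d_j=\mathbf d(\tilde\theta_j,\theta_j)$, and let $j$ be large and at the start of a period. Then, for a constant $C$ and $0\le i<2k$,
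\[ \mathbf d_{j+2k}\le\tfrac12\mathbf d_j+C(\eta_j+\dots+\eta_{j+2k-1}),\qquad\mathbf d_{j+i}\le C(\mathbf d_j+\eta_j+\dots+\eta_{j+2k-1}). \]
Hence $(\mathbf d_j)$ is summable.
\end{proof}

Fix such sequences. Let $N_j$ be the sum of the lengths of the first $j-1$ pairs. Define unital completely positive maps
\[ \iota_j:H_X\to D_X,\quad\iota_j(h)=e\,\alpha^{N_j}(h)\,e,\qquad E_j:D_X\to H_X,\quad E_j=\alpha^{-N_j}\circ E, \]
and likewise for $Y$. By Lemma~\ref{commute}, $E_j\iota_j(h)\to h$ for every $h$.

\begin{lemma} \label{wave}
For every $h\in H_X$ the limit $\Theta(h)=\lim_jE_j\theta_j\iota_j(h)$ exists in norm. The map $\Theta:H_X\to H_Y$ is a unital $^*$-homomorphism, and
\begin{equation} \label{asymp}
\|\iota_j(\Theta(h))-\theta_j(\iota_j(h))\|\to0.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{dense}, the unitaries $h\in H_X$ with $s_m(h)=O(\lambda^m)$ span a dense subspace. Fix one of them. In this proof, $\approx$ means that the norm of the difference is summable in $j$.

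By Lemma~\ref{commute}, $\alpha^{N_j}(h)$ commutes up to $\approx$ with $e$ and with each of the finitely many frames $a_i$. So there are unitaries $z_j\in D_X$ with $z_j\approx\iota_j(h)$. If $n_j$ is the length of the $j$-th pair, then
\[ z_ja_j\approx a_j\alpha^{N_j}(h)\approx a_j\alpha^{-n_j}(z_{j+1}). \]
It follows that
\begin{equation} \label{push}
A_j(z_{j+1})\approx z_jp_j\approx p_jz_j,\qquad\Ad z_j\circ A_j\approx A_j\circ\Ad z_{j+1},
\end{equation}
the latter in completely bounded norm.

Put $y_j=\theta_j(z_j)$ and $\tilde\theta_j=\theta_j\circ\Ad z_j=\Ad y_j\circ\theta_j$. By \eqref{push} we have $\tilde\theta_j(p_j)\approx\theta_j(p_j)$, so $\tilde\theta_j$ is admissible for large $j$. By \eqref{push} and \eqref{res1}, $\Rn_j\tilde\theta_j\approx\tilde\theta_{j+1}$ in completely bounded norm. Proposition~\ref{orbit}(3) now shows that
\[ d_0(\tilde\theta_j^{-1},\theta_j^{-1})=\sup\{\|y_jx-xy_j\|:x\in D_Y\otimes\Kc(K),\ \|x\|_0\le1\} \]
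is summable. Any matrix is a strong limit of its finite compressions, and compressing does not increase $\|\cdot\|_0$. Therefore
\begin{equation} \label{central}
y_jx\approx xy_j\quad\text{for every smooth matrix $x$ with entries in $D_Y$.}
\end{equation}

By \eqref{push} and \eqref{central}, $y_j$ commutes up to $\approx$ with $\theta_j(p_j)$ and with $p_j'$. By \eqref{res1} the same is true for the symmetry $R_j$ which defines $\Rn_j\theta_j$. Thus
\[ B_j(y_{j+1})=R_j\theta_j(A_j(z_{j+1}))R_j\approx R_jy_j\theta_j(p_j)R_j\approx y_jp_j', \]
which gives $\beta^{-n_j}(y_{j+1})\approx b_j^*y_jb_j$. Write $W=W_Y$ and $W_j=(b_j\otimes1)\beta^{-n_j}(W)$. Each $W_j$ is a smooth isometric column with entries in $e_YU_Y$, and only finitely many different ones occur. Apply \eqref{central} to the matrices $W_jW^*$, and multiply by $W_j^*$ on the left and by $W$ on the right. We obtain
\[ \beta^{-n_j}(E(y_{j+1}))\approx W_j^*y_jW_j\approx W^*y_jW=E(y_j). \]
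So $E_{j+1}(y_{j+1})\approx E_j(y_j)$, and $\Theta(h)=\lim_jE_j(y_j)$ exists.

Applying \eqref{central} to $q_Y$ shows that $\Theta(h)$ is unitary. Applying it to $We_Y$ shows that $\iota_jE_j(y_j)=e_YW^*y_jWe_Y\approx y_j$, which gives \eqref{asymp}. All the maps involved are linear contractions, so the convergence and \eqref{asymp} extend to all of $H_X$. Finally, $\Theta$ is unital and completely positive, and its multiplicative domain contains unitaries with dense span. So it is a $^*$-homomorphism.
\end{proof}

\begin{theorem} \label{conjugacy}
Let $(X,\varphi)$ and $(Y,\psi)$ be mixing Smale spaces. Suppose there is a $^*$-isomorphism $\theta_0:U_X\to U_Y$ such that $\theta_0\alpha$ and $\beta\theta_0$ are approximately unitarily equivalent. Then $(H_X,\alpha)$ and $(H_Y,\beta)$ are eventually conjugate.
\end{theorem}

\begin{proof}
Let $N$ be large and let $\Theta$ be the map of Lemma~\ref{wave}. Let $J$ be the period in Proposition~\ref{orbit}(1). Then $\theta_{j+J}=\theta_j$, $\iota_{j+J}=\iota_j\alpha^N$ and $E_{j+J}=\beta^{-N}E_j$. Hence $\Theta=\beta^{-N}\Theta\alpha^N$.

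Proposition~\ref{orbit} is symmetric in $X$ and $Y$, so Lemma~\ref{wave} also gives a $^*$-homomorphism $\Theta'=\lim_jE_j\theta_j^{-1}\iota_j:H_Y\to H_X$. By \eqref{asymp},
\[ \Theta'\Theta(h)=\lim_jE_j\theta_j^{-1}\theta_j\iota_j(h)=h. \]
In the same way $\Theta\Theta'$ is the identity.
\end{proof}

\section{Invariants and Classification} \label{class}

We first prove a converse to Theorem~\ref{conjugacy}. The conjugacy in it is not assumed to preserve smooth elements.

\begin{theorem} \label{converse}
Let $(X,\varphi)$ and $(Y,\psi)$ be mixing Smale spaces. If $(H_X,\alpha)$ and $(H_Y,\beta)$ are conjugate, then the reduced dimension modules are isomorphic.
\end{theorem}

The proof needs two lemmas. The first concerns the Voiculescu--Brown entropy $\mathrm{ht}$ \cite{Voi, Bro}. This is the supremum, over finite sets $F\subset H$ and $\delta>0$, of the exponential growth rate in $n$ of the least $r$ with the following property: on $F\cup\dots\cup\alpha^{n-1}(F)$, the inclusion $H\subset\mathcal B(\Hs)$ factors within $\delta$ through completely positive contractions into and out of $M_r$. It is a conjugacy invariant, it does not increase on passing to an invariant subalgebra, and on $C(X)$ it equals the topological entropy.

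\begin{lemma} \label{entropy}
On $H$ we have $\mathrm{ht}(\alpha)=\htop(\varphi)$.
\end{lemma}

\begin{proof}
Since $C(X)\subset H$, only the inequality $\le$ needs proof. Given $F$ and $\delta$, choose $m$ so that $s_l$ and $t_l$ are less than $\delta/2$ on $F$ for all $l\ge m$. Let $T=(V_{-n-m}\otimes1)V_m$. For $h\in\alpha^i(F)$ with $0\le i<n$ we have $\|Th-(1\otimes h\otimes1)T\|<\delta$. Let $\Xi$ be the set of points which occur in the middle factor of the vectors $T\delta_x$, and let $Q$ be the projection onto $\ell^2(\Xi)$. Then $h$ is within $\delta$ of $T^*(1\otimes QhQ\otimes1)T$.

Each point of $\Xi$ follows some $\varphi^{n+m}g_i$ within $\epsilon_0$ up to time $-n-m$, and follows some $\varphi^{-m}g_j$ within $2\epsilon_0$ from time $m$ on. By expansiveness, two distinct points with the same $(i,j)$ are more than $4\epsilon_0$ apart at some time in $[-n-m,m]$. So $\limsup_n\frac1n\log|\Xi|\le\htop(\varphi)$.
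\end{proof}

Let $\Lambda$ and $\Lambda'$ be the quotients of $K_*(U)$ and $K_*(S)$ by their torsion subgroups. By Lemma~\ref{morita}, $\Ad V$ maps $H$ onto a corner of the simple algebra $U\otimes S$. The K\"unneth sequence splits \cite[Theorem 23.1.3]{Bla}, so
\[ K_*(H)/\mathrm{torsion}\cong\Lambda\otimes\Lambda'. \]
Since $V_{-1}V^*\in U\otimes S$, the maps $\Ad V$ and $\Ad V_{-1}$ agree on $K$-theory. Thus $\alpha_*$ corresponds to $\alpha_*\otimes\alpha_*$. By uniqueness, the trace of $H$ corresponds to a positive multiple of $\tau_U\otimes\tau_S$, where traces are taken to vanish on odd classes.

For a \Cs-algebra $A$ put $A_\infty=\ell^\infty(A)/c_0(A)$. By Lemmas~\ref{dense} and~\ref{commute}, the formula $a\otimes b\mapsto(a\,\alpha^{-m}(b))_m$ defines $^*$-homomorphisms
\[ H\otimes H\to H_\infty,\quad S\otimes H\to S_\infty,\quad H\otimes U\to U_\infty,\quad S\otimes U\to\Kc(\Hs)_\infty. \]
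The last of these appears in the proof of quasidiagonality in \cite{DS}. Compose the external product with these maps and with the natural map $K_*(A_\infty)\to\prod K_*(A)/\bigoplus K_*(A)$. This gives products $\zeta\star_m\zeta'$ of $K$-theory classes, defined and biadditive for all large $m$. For $h\in H$, and $b$ in $U$ or $H$, we have
\begin{equation} \label{leg}
\|Vh\,\alpha^{-m}(b)V^*-VhV^*(1\otimes\alpha^{-m}(b))\|\le\|h\|\,t_m(b)\to0.
\end{equation}
So under the identification above, $\star_m$ acts only on the factor $S$.

\begin{lemma} \label{product}
\begin{enumerate}
\item The group $\Lambda$ has finite rank, and $\Lambda=\bigcup_m\alpha_*^m(\Lambda_0)$ for a finitely generated subgroup $\Lambda_0$ of the same rank. The analogue holds for $\Lambda'$.
\item For a prime $\ell$, either all or none of $\Lambda$, $\Lambda'$ and $\Lambda\otimes\Lambda'$ are $\ell$-divisible.
\item For large $m$, the operators $\zeta\mapsto\zeta\star_m\zeta'$ on $K_*(H)\otimes\Q$, where $\zeta'\in K_*(H)\otimes\Q$, are exactly the elements of $1\otimes\End(\Lambda'\otimes\Q)$.
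\end{enumerate}
\end{lemma}

\begin{proof}
Write $[1_H]=\sum_ix_i\otimes x_i'$ in $\Lambda\otimes\Lambda'$, with homogeneous $x_i$ and $x_i'$, and let $\Lambda_0$ be generated by the $x_i$. The map $\Ad V:U\to U\otimes\Kc(\Hs)$ differs from a corner embedding by a partial isometry in the multiplier algebra, so it induces the canonical isomorphism on $K$-theory. By \eqref{leg}, for $y\in\Lambda$ and large $m$,
\[ \alpha_*^{-m}(y)=[1_H]\star_my=\sum_i(x_i'\star_my)\,x_i,\qquad x_i'\star_my\in K_*(\Kc(\Hs))=\Z. \]
So every finite subset of $\Lambda$ lies in some $\alpha_*^m(\Lambda_0)$. This proves (1) for $\Lambda$. If $[1_H]$ is divisible by $\ell$ in $\Lambda\otimes\Lambda'$, the first equality shows that $y$ is divisible by $\ell$. Reversing time gives the same statements for $\Lambda'$, and (2) follows.

By (1), the space $K_*(H)\otimes\Q$ has finite dimension. So for large $m$ the product $\star_m$ is defined on a basis and extends bilinearly. By \eqref{leg} the operators in (3) lie in $1\otimes\End(\Lambda'\otimes\Q)$. They depend injectively on $\zeta'$, because $[1_H]\star_m\zeta'=\alpha_*^{-m}(\zeta')$. Counting dimensions gives $\operatorname{rank}\Lambda\le\operatorname{rank}\Lambda'$. Reversing time gives equality, so these operators fill the whole algebra.
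\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
A conjugacy $\Theta$ induces an isomorphism
\[ \Theta_*:\Lambda_X\otimes\Lambda_X'\to\Lambda_Y\otimes\Lambda_Y' \]
which preserves $\star_m$ for large $m$. By Lemma~\ref{product}(3) it conjugates $1\otimes\End(\Lambda'_X\otimes\Q)$ onto $1\otimes\End(\Lambda'_Y\otimes\Q)$. Isomorphisms of matrix algebras are spatial. Hence $\Theta_*=\sigma\otimes\sigma'$ for linear isomorphisms $\sigma:\Lambda_X\otimes\Q\to\Lambda_Y\otimes\Q$ and $\sigma':\Lambda'_X\otimes\Q\to\Lambda'_Y\otimes\Q$.

Since $\Theta$ preserves the trace, $\tau_{U_Y}\circ\sigma$ is a nonzero multiple of $\tau_{U_X}$. Changing the signs of both $\sigma$ and $\sigma'$, we may assume that the multiple is positive. Since $\Theta$ is equivariant, $\sigma\alpha_*=c\,\beta_*\sigma$ for a scalar $c$. Applying the trace and Theorem~\ref{facts} gives $c=e^{\htop(\psi)-\htop(\varphi)}$, so $c=1$ by Lemma~\ref{entropy}. The same argument for the grading operators, which fix the traces, shows that $\sigma$ preserves the grading.

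It remains to rescale $\sigma$ so that it maps $\Lambda_X$ onto $\Lambda_Y$. Put $L_1=\sigma(\Lambda_X)$, $L_1'=\sigma'(\Lambda_X')$, $L_2=\Lambda_Y$ and $L_2'=\Lambda_Y'$. Then $L_1\otimes L_1'=L_2\otimes L_2'$. For a prime $\ell$, let a superscript $\ell$ denote the tensor product with the $\ell$-adic integers $\Z_\ell$.

If $L_1\otimes L_1'$ is $\ell$-divisible, then $L_1^\ell=L_2^\ell=\Lambda_Y\otimes\Q_\ell$ by Lemma~\ref{product}(2). Otherwise none of the four groups is $\ell$-divisible. In that case $L_1'^{\,\ell}$ is a lattice of positive rank modulo the largest subspace that it contains. So some $\Q_\ell$-linear functional maps it onto $\Z_\ell$. Applying this functional to the second factor gives $L_1^\ell=\mathfrak aL_2^\ell$, where $\mathfrak a$ is the image of $L_2'^{\,\ell}$. This is a nonzero $\Z_\ell$-submodule of $\Q_\ell$, and it is proper because $L_1$ is not $\ell$-divisible.

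In either case $L_1^\ell=\ell^{k_\ell}L_2^\ell$ for an integer $k_\ell$. By Lemma~\ref{product}(1), for all but finitely many $\ell$ both modules equal the $\Z_\ell$-span of one fixed basis of $\Lambda_Y\otimes\Q$, and then $k_\ell=0$. A subgroup of $\Lambda_Y\otimes\Q$ is determined by the modules $L^\ell$. Hence $L_1=(\prod_\ell\ell^{k_\ell})L_2$, and a positive rational multiple of $\sigma$ is the required isomorphism.
\end{proof}

\begin{theorem} \label{main}
Let $(X,\varphi)$ and $(Y,\psi)$ be mixing Smale spaces. Each of the following conditions implies the next.
\begin{enumerate}
\item The total dimension modules are isomorphic.
\item The homoclinic systems $(H_X,\alpha)$ and $(H_Y,\beta)$ are eventually conjugate.
\item The reduced dimension modules are isomorphic.
\end{enumerate}
In particular, if $K_*(U_X)$ and $K_*(U_Y)$ are torsion-free, then the homoclinic systems are eventually conjugate if and only if
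\[ (K_*(U_X),K_0(U_X)_+,\alpha_*)\cong(K_*(U_Y),K_0(U_Y)_+,\beta_*). \]
The same statements hold with the stable algebras in place of the unstable ones.
\end{theorem}

\begin{proof}
Assume (1). By Theorem~\ref{TAF} the isomorphism is induced by some $\theta_0:U_X\to U_Y$. The maps $\theta_0\alpha$ and $\beta\theta_0$ agree on total $K$-theory, so they are approximately unitarily equivalent. Theorem~\ref{conjugacy} gives (2).

Assume (2). We remove the power as Kim and Roush do for shifts of finite type \cite{KR1}. Let $L(\sigma)=\beta_*^{-1}\sigma\alpha_*$, acting on the finite-dimensional space of linear maps $\Lambda_X\otimes\Q\to\Lambda_Y\otimes\Q$. Choose a prime $N$ so large that $\alpha^N$ and $\beta^N$ are conjugate and no eigenvalue of $L$ is a primitive $N$-th root of unity. Theorem~\ref{converse}, applied to $\varphi^N$ and $\psi^N$, gives a graded order isomorphism $\sigma:\Lambda_X\to\Lambda_Y$ with $L^N(\sigma)=\sigma$. The operator $1+L+\dots+L^{N-1}$ is invertible, so $L(\sigma)=\sigma$. This is (3).

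In the torsion-free case (3) implies (1). The last sentence follows by passing to $\varphi^{-1}$ and $\psi^{-1}$.
\end{proof}

The power $N$ enters because Proposition~\ref{orbit} alternates between two types of renormalisation, and our method gives no way of removing it.

\begin{question}
Does condition (1) of Theorem~\ref{main} imply that $\alpha$ and $\beta$ themselves are conjugate? Does (2) imply (1) in the presence of torsion?
\end{question}

For shifts of finite type the first question is a noncommutative form of Williams' conjecture, whose topological form is false \cite{KR2}.

\section{Further Remarks} \label{remarks}

Theorem~\ref{main} identifies systems which are topologically different. Consider the primitive aperiodic substitution $0\mapsto0011$, $1\mapsto0101$. Its tiling space, with the inflation map, is a mixing Smale space of entropy $\log4$. Both substituted words begin with $0$ and end with $1$. So by \cite{AndPut}, $K_0(U)$ is the direct limit of $\Z^2$ under the matrix with all entries $2$, which is $\Z[1/2]$, and $K_1(U)=\Z$. The solenoid of the circle map $z\mapsto z^4$ has the same entropy and the same groups. In both cases $\alpha_*$ acts on $K_0$ by $1/4$ and on $K_1$ by a sign, so the squares of the two homeomorphisms have isomorphic dimension modules. All large even powers of the two \Cs-dynamical systems are therefore conjugate. No positive powers of the homeomorphisms are conjugate. A conjugacy would preserve the unstable leaves and, up to a constant, the Bowen measures on them. It would thus identify the two translation flows up to a linear change of time, and only the flow on the solenoid is equicontinuous.

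A second family of examples comes from complex dynamics. Let $f$ be a quadratic polynomial with an attracting cycle of period $k$ in $\mathbb C$, and let $J$ be its Julia set. The inverse limit of $f:J\to J$ is a mixing Smale space. The $K$-theory of its stable algebra is the direct limit of $K^*(J)$ under the transfer of $f$, and $\alpha_*$ is the shift of this stationary system or its inverse; see \cite{Nek}. On $K^0(J)=\Z$ the transfer is multiplication by $2$. The group $K^1(J)$ is free on the bounded Fatou components, and the transfer sends each component to its image under $f$. So $K_0(S)=\Z[1/2]$, and $K_1(S)=\Z^k$ with the basis permuted cyclically. By Theorem~\ref{main}, two such polynomials give eventually conjugate homoclinic systems exactly when their periods agree. The Douady rabbit and the airplane both have $k=3$, although their Julia sets are not homeomorphic.

Finally, the classification of \Cs-algebras enters the construction only through Theorem~\ref{TAF}, which provides $\theta_0$ and the four pairs of frames. From these data the conjugacy is obtained by two limits, which converge exponentially fast on smooth elements. It would be interesting to write down such pairs directly from the dynamics in the examples above.

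\end{document}
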